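\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\bn}{\boldsymbol{\nabla}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\begin{document}
\begin{frontmatter}
\title{A complete Lagrangian integral for the Newtonian gravitational field strength and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchert's Lagrangian integral for the gravitational field strength solves one of the four
Lagrange--Newton equations. We complete it to an explicit series that solves all four for every
regular trajectory field, isolated or periodic, however large the deformation.
We then show that a three--dimensional dust flow can break down at a time $t_*$ only if the time
integral of its maximal density diverges, or if its vorticity fails to be $O((t_*-t)^{-1})$.
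The first singularity of an irrotational flow is therefore always a shell--crossing.
Finally, we build from the integral an iteration scheme that converges geometrically to the exact
trajectories on every compact time interval before the first singularity. Neither symmetry nor
smallness of the data is assumed.
\end{abstract}
\end{frontmatter}

\section{The problem}
\label{sec:intro}

Consider a pressureless continuum (``dust'') with density $\varrho$, velocity ${\bf v}$ and
gravitational field strength ${\bf g}$, which take the values $\varrho_i$, ${\bf V}$, ${\bf G}$ at
the time $t_i$. These fields obey the {\it Euler--Newton system}
\begin{gather}
\partial_t{\bf v}+({\bf v}\cdot\bn){\bf v}={\bf g}\;\;;\qquad
\partial_t\varrho+\bn\cdot(\varrho{\bf v})=0\;\;;\label{ENS1}\\
\bn\cdot{\bf g}=\Lambda-4\pi G\varrho\;\;;\qquad \bn\times{\bf g}={\bf 0}\;\;.\label{ENS2}
\end{gather}
Along the trajectories ${\bf x}={\bf f}({\bf X},t)$, ${\bf f}({\bf X},t_i)={\bf X}$, the density and
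the vorticity $\bom=\frac12\bn\times{\bf v}$ have the classical integrals
\begin{equation}
\label{classical}
\varrho=\frac{\varrho_i}{J_f}\;\;;\qquad
\bom=\frac{(\bom_i\cdot\bn_0){\bf f}}{J_f}\;\;;\qquad J_f:=\det(f_{j|k})\;\;,
\end{equation}
where $\bn_0$ and a vertical slash refer to derivatives in ${\bf X}$. With ${\bf g}=\ddot{\bf f}$,
the four equations (\ref{ENS2}) become the {\it Lagrange--Newton system} \cite{BG87,EB97}.

Buchert \cite{B06a} added to (\ref{classical}) the quasi--local integral
\begin{equation}
\label{buchert}
{\bf g}^{I}=\frac{({\bf C}\cdot\bn_0){\bf f}}{J_f}+\frac{\Lambda}{3}\,{\bf f}\;\;;\qquad
{\bf C}:={\bf G}-\frac{\Lambda}{3}\,{\bf X}\;\;,
\end{equation}
and developed its cosmological form in \cite{B06b}. It satisfies the divergence equation for any
${\bf f}$, but the three curl equations survive as constraints. He anticipated that a general
integral would have non--local parts. He also proposed to find ${\bf f}$ by iterating
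(\ref{buchert}), and left the convergence of this scheme open.

The field can of course be written as Newton's force integral over all trajectories (e.g.,
\cite{V20}), with a singular kernel that depends on ${\bf f}$. Most constructive work has instead
used Lagrangian perturbation series, which need only Poisson's equation in flat Lagrangian space.
These series are proved to converge for a limited time \cite{ZF14,RVF15}. Convergence at
shell--crossing has been obtained perturbatively near planar and spherical collapse
\cite{RF17,R19}, and numerically for other data \cite{STC18,RH21}. It can fail earlier in voids,
which has led to re--expansion in several time steps \cite{NC11}.

There is also the prior question of whether a smooth solution survives until shell--crossing. With
planar or spherical symmetry the equations close along trajectories, and one can check this directly
({\it cf.} \cite{ELT01,BL23}). In general the tidal field is non--local and is not bounded by the
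density. Standard energy estimates continue a solution as long as the whole velocity gradient is
controlled, and blow--up theorems such as \cite{CT09} bound the life--span from above. To our
knowledge, a loss of smoothness at finite density has not been excluded.

The paper is organized as follows. Sect.\ref{sec:flux} rewrites (\ref{ENS2}) as an equation for the
gravitational flux. It is solved for an isolated continuum in Sect.\ref{sec:integral}, and on a
cosmological background in Sect.\ref{sec:background}. Sect.\ref{sec:iteration} compares with exact
solutions, determines how a solution can end, and gives an iteration scheme that converges up to
that time. Sect.\ref{sec:discussion} draws consequences for cosmology. Proofs are collected in the
appendices.

\section{Flux equation for the gravitational field strength}
\label{sec:flux}

Let $a(t)$ solve $3\ddot a/a=\Lambda-4\pi G\bar\varrho\,a^{-3}$, $a(t_i)=1$, with a constant
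$\bar\varrho\ge0$. Let $[t_i,t_H)$, $t_H\le\infty$, be the maximal interval on which $a>0$. We use
comoving positions ${\bf q}={\bf x}/a$ and write
\begin{equation}
{\bf f}=a{\bf F}\;,\quad {\bf F}={\bf X}+{\bf P}\;,\quad \sA:=(F_{j|k})\;,\quad J:=\det\sA\;,\quad
{\bf g}=\ddot a\,{\bf F}+a^{-2}{\bf e}\;.
\end{equation}
In the superconformal time $\tau:=\int_{t_i}^t a^{-2}dt$, whose Lagrangian derivative we denote by a
prime, the Lagrange--Newton system reads
\begin{gather}
{\bf P}''=a\,{\bf e}\;\;;\qquad {\bf P}(0)={\bf 0}\;\;;\qquad
{\bf P}'(0)={\bf U}:={\bf V}-\dot a(t_i){\bf X}\;\;;\label{motion}\\
\bn_q\cdot{\bf e}=-\mu\;\;;\qquad\bn_q\times{\bf e}={\bf 0}\;\;;\qquad
\mu:=4\pi G\,(\varrho_i/J-\bar\varrho)\;\;.\label{field}
\end{gather}
A solution of all four field equations requires boundary conditions. We treat two cases, each with
arbitrary $\Lambda$:
\begin{itemize}
\item[(I)] {\it Isolated continuum}: space is $\mathbb{R}^3$, $\bar\varrho=0$, the total mass is
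finite, and ${\bf e}$ is square integrable.
\item[(P)] {\it Periodic continuum}: space is a flat three--torus, $\bar\varrho$ is the mean of
$\varrho_i$, and ${\bf e}$ has zero mean in ${\bf q}$.
\end{itemize}
We write $\|\cdot\|_p$ for the $L^p$ norm and $H^s$ for the Sobolev space with $s$ derivatives in
$L^2$. Throughout we assume
\begin{equation}
\label{data}
\varrho_i\in H^2\;\;;\qquad\varrho_i>0\;\;\mbox{everywhere}\;\;;\qquad{\bf U}\in H^3\;\;.
\end{equation}
The initial value ${\bf W}$ of ${\bf e}$ then lies in $H^3$. A trajectory field is called {\it
regular} at a given time if ${\bf P}\in H^3$ and $\inf J>0$. In that case ${\bf F}$ is a
diffeomorphism (APPENDIX A).

Let $\mathcal G$ be the $L^2$ closure of the gradients of $H^1$ functions. In both cases the curl
equations and the boundary condition together say that ${\bf e}\in\mathcal G$ as a function of
${\bf q}$. In Lagrangian space we introduce
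\begin{equation}
\Pi:=\bn_0\Delta_0^{-1}\bn_0\cdot\;\;;\qquad\Gamma:=1-\Pi\;\;;\qquad R:=\Gamma-\Pi\;\;.
\end{equation}
Here $\Pi$ and $\Gamma$ are the orthogonal projections onto $\mathcal G$ and onto the
divergence--free fields, so that $R$ preserves the $L^2$ norm. All three are Fourier multipliers
independent of the motion.

We now describe ${\bf e}$ by its flux ${\bf D}$ through material surfaces:
\begin{equation}
\label{flux}
{\bf e}=\frac{({\bf D}\cdot\bn_0){\bf F}}{J}=\frac{\sA{\bf D}}{J}\;\;;\qquad
\sA^T{\bf e}=\sigma^{-1}{\bf D}\;\;;\qquad\sigma:=J\,(\sA^T\sA)^{-1}\;\;.
\end{equation}
By Piola's identity $J\,\bn_q\cdot{\bf e}=\bn_0\cdot{\bf D}$, and by the chain rule $\sA^T$ maps
Eulerian gradients to Lagrangian ones. Hence (\ref{field}), with its boundary condition, is
equivalent to
\begin{equation}
\label{fluxeq}
\bn_0\cdot{\bf D}=-4\pi G\,(\varrho_i-\bar\varrho J)\;\;;\qquad\Gamma\sigma^{-1}{\bf D}={\bf 0}\;\;.
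\end{equation}
These are the equations of an anisotropic dielectric with permittivity $\sigma$.

\section{Complete Lagrangian integral for an isolated continuum}
\label{sec:integral}

Suppose that ${\bf Y}$ solves the first of Eqs.~(\ref{fluxeq}). In case (I) we take
${\bf Y}={\bf W}={\bf C}$, which is precisely the integral (\ref{buchert}). For
${\bf D}={\bf Y}+{\bf T}$ it remains to solve
\begin{equation}
\label{Teq}
\Pi{\bf T}={\bf 0}\;\;;\qquad\Gamma\sigma^{-1}{\bf T}=-{\bf b}\;\;;\qquad
{\bf b}:=\Gamma\sigma^{-1}{\bf Y}\;\;.
\end{equation}
The field ${\bf b}$ measures the violation of the curl equations by ${\bf Y}$.

An expansion in powers of $\sigma-1$ would be limited to moderate deformations. We therefore borrow
the device introduced by Eyre and Milton \cite{EM99} for composite materials, and expand in
\begin{equation}
\label{Z}
\sZ:=(\sigma-1)(\sigma+1)^{-1}=(J-\sA^T\sA)(J+\sA^T\sA)^{-1}\;\;.
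\end{equation}
In terms of the singular values $\lambda_k$ of $\sA$, the largest operator norm of this symmetric
matrix is
\begin{equation}
\label{kappa}
\kappa:=\sup_{\bf X}\max_k\frac{|J-\lambda_k^2|}{J+\lambda_k^2}\;\;;\qquad\mbox{we also put}\quad
\Theta:=\frac{1+\kappa}{1-\kappa}\;\;.
\end{equation}
Evidently $\kappa<1$ for {\it every} regular trajectory field. With
${\bf z}:=(1+\sigma^{-1}){\bf T}$, the two conditions (\ref{Teq}) are the longitudinal and
transverse parts of the single equation
\begin{equation}
\label{zeq}
{\bf z}-R\sZ\,{\bf z}=-2{\bf b}\;\;.
\end{equation}
Its Neumann series leads to
\begin{equation}
\label{series}
{\bf T}[{\bf Y}]:=-{\bf b}-2\sum_{n=1}^{\infty}\Gamma\,(R\sZ)^n\,{\bf b}\;\;.
\end{equation}
Let ${\bf T}_N[{\bf Y}]$ be this series truncated after $n=N$. We denote the quasi--local and the
truncated fields by ${\bf e}^I:=\sA{\bf Y}/J$ and ${\bf e}_N:=\sA({\bf Y}+{\bf T}_N[{\bf Y}])/J$.

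\bigskip\noindent
{\bf Proposition 1} (Complete Lagrangian integral, isolated continuum)
\begin{itemize}
\item[]
In case (I), for every regular trajectory field, (\ref{series}) converges in $L^2$, and
\begin{equation}
\label{integralI}
{\bf g}=\frac{\big(({\bf C}+{\bf T}[{\bf C}])\cdot\bn_0\big){\bf f}}{J_f}+\frac{\Lambda}{3}\,{\bf f}
\end{equation}
is the unique solution of all four field equations. Every ${\bf e}_N$ solves the divergence
equation exactly, and
\begin{gather}
\Theta^{-1}\|{\bf b}\|_2^2\;\le\;\int|{\bf e}-{\bf e}^I|^2\,d^3q\;\le\;\Theta\,\|{\bf b}\|_2^2\;\;;
\label{err1}\\
\Big(\int|{\bf e}-{\bf e}_N|^2\,d^3q\Big)^{1/2}\le\;
\frac{2\,\Theta^{1/2}}{1-\kappa}\;\kappa^{N+1}\,\|{\bf b}\|_2\;\;.\label{err2}
\end{gather}
\end{itemize}
(See APPENDIX B, where convergence is also shown in $H^2$, and hence uniformly.)

\smallskip\noindent
No constraint on ${\bf f}$ is left. Each further term costs one matrix multiplication and one flat
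Poisson equation. By (\ref{err1}), the integral (\ref{buchert}) is the true field if and only if
${\bf b}={\bf 0}$.

\section{The case of a non--vanishing background density}
\label{sec:background}

For $\bar\varrho>0$ the leading term has to be changed as well. In comoving variables
(\ref{buchert}) assigns to ${\bf e}$ the value
$\sA{\bf W}/J+\frac{4\pi G\bar\varrho}{3}({\bf F}-\sA{\bf X}/J)$. A lattice translation ${\bf L}$
changes this by $\frac{4\pi G\bar\varrho}{3}(1-\sA/J){\bf L}$. Periodicity would thus force $\sA$ to
be $J$ times the unit matrix. Then $J=J^3$, and the continuum is undeformed.

A periodic substitute follows from the familiar fact that the principal invariants of $(P_{j|k})$
are divergences (e.g., \cite{EB97}). We have $J-1=\bn_0\cdot{\bf Q}$ with
\begin{equation}
\label{Q}
{\bf Q}:={\bf P}+\tfrac12\big[{\bf P}(\bn_0\cdot{\bf P})-({\bf P}\cdot\bn_0){\bf P}\big]
+\tfrac13\,{\rm adj}(P_{j|k})\,{\bf P}\;\;,
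\end{equation}
where ${\rm adj}$ is the adjugate matrix.

\bigskip\noindent
{\bf Proposition 2} (Complete Lagrangian integral, periodic continuum)
\begin{itemize}
\item[]
In case (P), for every regular trajectory field, the unique solution of all four field equations is
\begin{equation}
\label{integralP}
{\bf g}=\ddot a\,{\bf F}+\frac{\big(({\bf Y}+{\bf T}[{\bf Y}])\cdot\bn_0\big){\bf F}}{a^2J}\;\;;\qquad
{\bf Y}:={\bf W}+4\pi G\bar\varrho\,{\bf Q}\;\;.
\end{equation}
The fields ${\bf e}^I$ and ${\bf e}_N$ formed with this ${\bf Y}$ are periodic, solve the divergence
equation exactly, and obey (\ref{err1}) and (\ref{err2}).
\end{itemize}
(See APPENDIX B.) Since (\ref{integralP}) reduces to (\ref{integralI}) for $\bar\varrho=0$, we treat
both cases together from now on and write ${\bf e}[{\bf P}]$ for the resulting functional.

\section{Exact solutions, their life--span, and a convergent iteration scheme}
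\label{sec:iteration}

We begin with flows for which the leading term suffices. For spherical symmetry in case (I),
$\sigma^{-1}{\bf Y}$ is a radial gradient, so ${\bf b}={\bf 0}$. For planar symmetry in case (P),
${\bf Q}={\bf P}$, and an integration by parts shows that ${\bf b}$ is the mean of
$4\pi G\varrho_i{\bf P}$. This vanishes if the centre of mass is at rest. We then recover
${\bf e}={\bf W}+4\pi G\bar\varrho\,{\bf P}$, the force law of Zel'dovich's exact planar solution
\cite{Z70}.

Without symmetry the correction is needed at once. In case (I), with $\sS_i$ the symmetric part of
$(U_{j|k})$, the expansion ${\bf P}=\tau{\bf U}+O(\tau^2)$ gives
\begin{equation}
{\bf b}=\tau\,\Gamma\big[(2\sS_i-{\rm tr}\,\sS_i){\bf W}\big]+O(\tau^2)\;\;.
\end{equation}
Take a spherical cloud with a homogeneous core, where ${\bf W}=-c{\bf X}$, and a potential flow equal
to ${\bf U}=(X_1^2/2,0,0)$ in the core. There the curl of the bracket has third component
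$cX_2\not\equiv0$. By (\ref{err1}) the error of (\ref{buchert}) is of exact order $\tau$. The true
motion is thus not a fixed point of the scheme of \cite{B06a}.

\medskip

To construct the true motion we must deal with a loss of derivatives: ${\bf e}_N$ contains $\sA$,
and is in general one derivative rougher than ${\bf P}$. The remedy is to apply the series to the
tidal field too. Let ${\bf n}_j$ be the Cartesian unit vectors. By (\ref{field}),
$\bn_qe_j+\mu{\bf n}_j$ is divergence--free. This is again a problem of the form (\ref{Teq}), and
its solution is
\begin{equation}
\label{tidal}
\bn_0e_j=\sigma^{-1}\big({\bf Y}_j+{\bf T}[{\bf Y}_j]\big)\;\;;\qquad
{\bf Y}_j:=-4\pi G(\varrho_i-\bar\varrho J)\,\sA^{-1}{\bf n}_j\;\;.
\end{equation}
Only first derivatives of ${\bf P}$ appear on the right. Fixing units of length and time, we use the
identity $(1-\Delta_0)e_j=e_j-\bn_0\cdot\bn_0e_j$ to define approximants ${\bf E}_N[{\bf P}]$ by
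\begin{equation}
\label{EN}
({\bf E}_N)_j:=(1-\Delta_0)^{-1}\Big\{({\bf e}_N)_j-
\bn_0\cdot\big[\sigma^{-1}\big({\bf Y}_j+{\bf T}_N[{\bf Y}_j]\big)\big]\Big\}\;\;.
\end{equation}

\noindent
{\bf Lemma} (No loss of derivatives)
\begin{itemize}
\item[]
On each set $\mathcal O_B:=\{{\bf P}:\|{\bf P}\|_{H^3}\le B,\;J\ge1/B\}$, the map
${\bf P}\mapsto{\bf e}[{\bf P}]$ is bounded and Lipschitz continuous from $H^3$ to $H^3$. For each
$\varepsilon>0$,
\begin{equation}
\label{lemma}
\|{\bf E}_N[{\bf P}]-{\bf e}[{\bf P}]\|_{H^3}\le C_{B,\varepsilon}\,(\kappa[{\bf P}]+\varepsilon)^N
\qquad({\bf P}\in\mathcal O_B\,,\;N\ge0)\;.
\end{equation}
\end{itemize}
(See APPENDIX B.) Eq.~(\ref{motion}) is therefore an ordinary differential equation in $H^3$, as in
the treatment of incompressible flow by Ebin and Marsden \cite{EbM70}. It has a unique regular
solution on a maximal interval $[t_i,t_*)$, $t_*\le t_H$. The next result states that this interval
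can only be ended by the two classical integrals (\ref{classical}).

\bigskip\noindent
{\bf Proposition 3} (Nature of the first singularity)
\begin{itemize}
\item[]
Assume (\ref{data}), in case (I) or (P), and let $t_*<t_H$. Then
\begin{equation}
\label{criterion}
\int_{t_i}^{t_*}\|\varrho\|_\infty\,dt=\infty\qquad\mbox{or}\qquad
\limsup_{t\to t_*}\;(t_*-t)\,\|\bom\|_\infty=\infty\;\;.
\end{equation}
For irrotational data the first alternative holds. In particular
$\liminf_{t\to t_*}\inf_{\bf X}J=0$, i.e., $t_*$ is the time of first shell--crossing.
For all data, $\limsup_{t\to t_*}\kappa=1$.
\end{itemize}
(See APPENDIX C.) By the last statement, a solution exists for exactly as long as the ratio $\kappa$
of the series (\ref{series}) stays away from one.

The power of the density in (\ref{criterion}) cannot be lowered. To see this, take $a=1$,
$\varrho_i=\bar\varrho$ and $\Lambda=4\pi G\bar\varrho=\nu^2$. The planar solution
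$P_1=-\sinh(\nu\tau)\sin X_1$ has $\min J=1-\sinh(\nu\tau)$, so $\|\varrho\|_\infty$ grows like
$(t_*-t)^{-1}$, and every lower power of it is integrable.

\medskip

We can now define the iteration. Starting from any continuous curve ${\bf P}^{[0]}(\tau)$ in $H^3$,
put
\begin{equation}
\label{iteration}
{\bf P}^{[n+1]}(\tau)=\tau\,{\bf U}+\int_0^\tau(\tau-s)\,a(s)\,\widehat{\bf E}_n(s)\,ds\;\;.
\end{equation}
Here $\widehat{\bf E}_n(s):={\bf E}_n[{\bf P}^{[n]}(s)]$ if ${\bf P}^{[n]}(s)$ is regular and this
field has $H^3$ norm at most $n+1$. Otherwise $\widehat{\bf E}_n(s):={\bf 0}$. This switch keeps all
iterates defined even if an early one crosses shells too soon. The scheme uses no information about
$t_*$ or about the solution, and it is never restarted.

\bigskip\noindent
{\bf Proposition 4} (Convergence up to the first singularity)
\begin{itemize}
\item[]
Assume (\ref{data}), in case (I) or (P). Let $t_1<t_*$ and $\max_{[t_i,t_1]}\kappa<\theta<1$, with
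$\kappa$ evaluated on the solution ${\bf P}$. Then there is a constant $C$ such that, for all $n$,
\begin{equation}
\label{convergence}
\max_{[t_i,t_1]}\|{\bf P}^{[n]}-{\bf P}\|_{H^3}\le C\,\theta^n\;\;.
\end{equation}
For large $n$ the switch is inactive on $[t_i,t_1]$, and velocities and accelerations converge at
the same rate.
\end{itemize}
(See APPENDIX D.)

\section{Applications in Newtonian cosmology}
\label{sec:discussion}

Cold dark matter is usually modelled as periodic, irrotational dust on a Friedmannian background.
For this model Proposition 3 justifies the customary identification of the end of the smooth
single--stream flow with the first caustic. Neither the shear nor the tidal field can become
singular earlier.

This also extends the guaranteed range of time--analyticity found in \cite{ZF14,RVF15}. By
APPENDIX B, ${\bf e}[{\bf P}]$ is composed of bounded multilinear operations and inversions in
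Banach algebras. It is thus an analytic map, and (\ref{motion}) is an analytic differential
equation. The trajectories of irrotational dust are therefore analytic at every real time from
$t_i$ until the first shell--crossing.

A single Taylor series can still be limited by singularities at complex or negative times, as
happens in voids. These play no role in Proposition 4, whose rate depends only on the deformation
that actually occurs. One may, for instance, start (\ref{iteration}) from Zel'dovich's approximation.
Each iterate is then obtained from finitely many algebraic operations, fixed Fourier multipliers and
time integrations. The trajectories and the density converge uniformly on any compact interval
before shell--crossing.

We close with the limits of these results. Propositions 1 and 2 do not use the equation of motion,
so they also hold for continua with pressure, whereas Propositions 3 and 4 are specific to dust. For
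rotational flows we have not decided whether the second alternative in (\ref{criterion}) can occur
without the first. The rate in (\ref{convergence}) degenerates as $t_1\to t_*$, and we make no claim
about numerical efficiency or about the multi--stream regime.

\subsection*{APPENDIX A: Classical estimates}

We list the standard facts used below. They hold on $\mathbb{R}^3$ and on the torus.

Functions in $H^2$ are bounded and continuous, and on $\mathbb{R}^3$ they vanish at infinity.
Together with the constants they form a Banach algebra. If a matrix field in this algebra has a
bounded pointwise inverse, the inverse belongs to the algebra, with a norm controlled by that bound
and by the norm of the field. The H\"older seminorm of exponent $1/2$ and $\|\nabla\phi\|_6$ are
both at most $C\|\nabla^2\phi\|_2$. The Gagliardo--Nirenberg inequalities \cite{N59} give
\begin{equation}
\label{GN}
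\|\nabla\phi\|_4^2\le C\|\phi\|_\infty\|\nabla^2\phi\|_2\;\;;\qquad
\|\nabla\phi\|_3+\|\phi\|_\infty\le\varepsilon\|\nabla^2\phi\|_2+C_\varepsilon\|\phi\|_2\;\;.
\end{equation}

A regular ${\bf F}$, lifted to $\mathbb{R}^3$ in case (P), is a local $C^1$ diffeomorphism at bounded
distance from the identity. It is thus proper, and by Hadamard's theorem a global diffeomorphism.
Both $\sA$ and $\sA^{-1}$ are bounded.

If ${\bf e}\in\mathcal G$ and $\bn\cdot{\bf e}=-\mu$, then $\|{\bf e}\|_2\le C\|\mu\|_{6/5}$,
$\|\nabla^{k+1}{\bf e}\|_2=\|\nabla^k\mu\|_2$, and
\begin{equation}
\label{log}
\|\nabla{\bf e}\|_\infty\le C\,(1+\|\mu\|_1+\|\mu\|_\infty)\,\ln(3+\|\nabla^2\mu\|_2)\;\;.
\end{equation}
This is the logarithmic estimate familiar from Beale, Kato and Majda \cite{BKM84}. Indeed,
$\nabla{\bf e}$ is a multiple of $\mu$ plus a principal value integral of $\mu$. Distances below
$\delta$, between $\delta$ and $1$, and above $1$ contribute at most
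$C\delta^{1/2}\|\nabla^2\mu\|_2$, $C\|\mu\|_\infty\ln(1/\delta)$ and $C\|\mu\|_1$. The last bound also
covers the smooth part of the periodic kernel. One then takes $\delta=(3+\|\nabla^2\mu\|_2)^{-2}$.

\subsection*{APPENDIX B: Proof of Propositions 1 and 2 and of the Lemma}

{\it The flux equation.} Composition with ${\bf F}$ is an isomorphism of $H^1$, and
$\bn_0(\psi\circ{\bf F})=\sA^T\bn_q\psi$. Hence ${\bf e}\in\mathcal G$ in ${\bf q}$ if and only if
$\sA^T{\bf e}\in\mathcal G$ in ${\bf X}$. Moreover,
\[
\int{\bf e}\cdot\bn_q\psi\;d^3q=\int{\bf D}\cdot\bn_0(\psi\circ{\bf F})\;d^3X\;\;,
\]
which is Piola's identity in weak form. This proves that (\ref{fluxeq}) is equivalent to
(\ref{field}).

Let $I$, $II$, $III$ be the principal invariants of $(P_{j|k})$, so that $J=1+I+II+III$. The
divergences of the three terms in (\ref{Q}) are $I$, then $\frac12(I^2-P_{j|k}P_{k|j})=II$, and
$III$. For the last one we use that cofactor matrices of gradients are divergence--free. Since
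$\bn_0\cdot{\bf W}=-4\pi G(\varrho_i-\bar\varrho)$, the field
${\bf Y}={\bf W}+4\pi G\bar\varrho\,{\bf Q}\in H^2$ solves the first of Eqs.~(\ref{fluxeq}) in both
cases.

{\it The series.} Let ${\bf Y}\in L^2$ be arbitrary. The substitution
${\bf z}=(1+\sigma^{-1}){\bf T}$ is invertible on $L^2$, with $2{\bf T}=(1+\sZ){\bf z}$ and
$2\sigma^{-1}{\bf T}=(1-\sZ){\bf z}$. Therefore
\[
{\bf z}-R\sZ{\bf z}=\Pi(1+\sZ){\bf z}+\Gamma(1-\sZ){\bf z}=2\,\Pi{\bf T}+2\,\Gamma\sigma^{-1}{\bf T}\;\;.
\]
As $\Gamma{\bf b}={\bf b}$, Eqs.~(\ref{Teq}) and (\ref{zeq}) are equivalent. The operator $R\sZ$ has
norm at most $\kappa<1$ on $L^2$, so (\ref{zeq}) has the unique solution
${\bf z}=-2\sum_{n\ge0}(R\sZ)^n{\bf b}$. From
$\Gamma{\bf z}=\Gamma{\bf T}+\Gamma\sigma^{-1}{\bf T}={\bf T}-{\bf b}$ we obtain (\ref{series}). Each
${\bf T}_N$ lies in the range of $\Gamma$, so it does not alter the divergence equation.

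{\it The error bounds.} Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$ in
${\bf X}$. The eigenvalues of $\sigma$ lie in $[\Theta^{-1},\Theta]$. By (\ref{flux}) and
(\ref{Teq}),
\[
\mathcal E:=\int|{\bf e}-{\bf e}^I|^2d^3q=\langle{\bf T},\sigma^{-1}{\bf T}\rangle
=-\langle{\bf T},{\bf b}\rangle\le(\Theta\,\mathcal E)^{1/2}\|{\bf b}\|_2\;\;,
\]
and also
$\|{\bf b}\|_2^2=-\langle{\bf b},\sigma^{-1}{\bf T}\rangle\le(\Theta\,\mathcal E)^{1/2}\|{\bf b}\|_2$.
These give (\ref{err1}). In the same way
$\int|{\bf e}-{\bf e}_N|^2d^3q\le\Theta\|{\bf T}-{\bf T}_N\|_2^2$, and summing the geometric tail gives
(\ref{err2}). Propositions 1 and 2 follow.

{\it The Lemma.} Since $\mu\in L^2$, we have ${\bf e}\in H^1$ and $\Delta_qe_j=-\partial\mu/\partial q_j$.
Thus $\bn_qe_j+\mu{\bf n}_j$ is divergence--free, and so is its flux $\sigma\bn_0e_j-{\bf Y}_j$.
Because $\bn_0e_j\in\mathcal G$, this flux solves (\ref{Teq}) with ${\bf Y}_j$ in place of ${\bf Y}$.
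Uniqueness gives (\ref{tidal}).

On $\mathcal O_B$ we have $\kappa\le\kappa_B$ for some $\kappa_B<1$, and it suffices to consider
$\varepsilon\le(1-\kappa_B)/2$. By APPENDIX A, the fields $\sZ$, $\sigma^{-1}$, $\sA/J$ are bounded
Lipschitz functions of ${\bf P}\in\mathcal O_B$ with values in the algebra. So are ${\bf Y}$ and
${\bf Y}_j$, with values in $H^2$. As $R$ commutes with derivatives, Leibniz' rule and (\ref{GN})
yield
\begin{align*}
\|\nabla^2(R\sZ{\bf z})\|_2&\le\kappa\|\nabla^2{\bf z}\|_2+C\|\nabla\sZ\|_6\|\nabla{\bf z}\|_3
+C\|\nabla^2\sZ\|_2\|{\bf z}\|_\infty\\
&\le(\kappa+\varepsilon)\|\nabla^2{\bf z}\|_2+C_1\|{\bf z}\|_2\;\;,
\end{align*}
with $C_1=C_1(B,\varepsilon)>0$. Hence $R\sZ$ has operator norm at most $\kappa+\varepsilon<1$ for the
equivalent $H^2$ norm $\|\nabla^2{\bf z}\|_2+(C_1/\varepsilon)\|{\bf z}\|_2$.

The series for ${\bf e}$ and for $\bn_0e_j$ therefore converge in $H^2$, with remainders at most
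$C(\kappa+\varepsilon)^N$. This bounds ${\bf e}$ in $H^3$. It also gives (\ref{lemma}), since
$(1-\Delta_0)^{-1}$ maps $H^1$ boundedly to $H^3$. Finally, the identity
\[
(1-R\sZ)^{-1}-(1-R\tilde\sZ)^{-1}=(1-R\sZ)^{-1}R\,(\sZ-\tilde\sZ)\,(1-R\tilde\sZ)^{-1}
\]
shows that ${\bf e}$ and $\bn_0e_j$ are Lipschitz continuous with values in $H^2$.$\;\blacksquare$

\subsection*{APPENDIX C: Proof of Proposition 3}

The main point is that a strong compression would cause a singularity shortly afterwards. Existence
at slightly later times thus bounds the present velocity gradient. This use of a Riccati inequality
is modelled on Green's bound for geodesics without conjugate points \cite{G58}. Here the bound
involves the unknown tidal field at those later times, which we remove by an absorption argument of
the kind used in elliptic regularity theory \cite{GG82}.

On $[t_i,t_*]$ the scale factor is bounded above and below. So $t_*$ corresponds to a finite
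$\tau_*$, and we may work in the time $\tau$. Let ${\bf u}({\bf q},\tau)$ be the Eulerian field with
${\bf u}\circ{\bf F}={\bf P}'$. Write its gradient as $\sM=\sA'\sA^{-1}=\sS+\Omega$, with $\sS$
symmetric and $\Omega$ antisymmetric. Put $\sK:=(\partial e_j/\partial q_k)$,
$\rho:=4\pi G\varrho_i/J$ and $r(\tau):=1+\|\rho\|_\infty$. Then
\begin{equation}
\label{riccati}
\sM'=-\sM^2+a\sK\;\;;\qquad\rho'=-\rho\;{\rm tr}\,\sM\;\;;\qquad\sA''=a\sK\sA\;\;.
\end{equation}
In this appendix $\nabla$ means $\bn_q$, and $\|\cdot\|_\infty$ of a matrix field refers to the
operator norm. Suppose that both alternatives in (\ref{criterion}) fail. Then, for some $\beta$,
\begin{equation}
\label{hyp}
\int_0^{\tau_*}r\,d\tau<\infty\;\;;\qquad\|\Omega(\tau)\|_\infty\le\frac{\beta}{\tau_*-\tau}\;\;.
\end{equation}
We shall continue the solution beyond $\tau_*$. Let $\tau_0$, with $0<\tau_*-\tau_0\le1/3$, be a time
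to be fixed in Step 3. Constants $c$ are independent of $\tau_0$, while constants $C$ may depend on
it. On $[\tau_0,\tau_*)$ we set $\ell(\tau):=-\ln(\tau_*-\tau)\ge1$.

\medskip\noindent
{\it Step 1: growth of derivatives.} Let
$\mathcal N^2:=\|\nabla^2\sM\|_2^2+\|\nabla^2\rho\|_2^2$. Composed with ${\bf F}$, the fields
$\nabla^2\sM$ and $\nabla^2\rho$ are $C^1$ curves in $L^2$, because ${\bf P}$ is a $C^2$ curve in
$H^3$. We differentiate (\ref{riccati}) twice, using
$(\nabla\phi)'=\nabla(\phi')-\sM^T\nabla\phi$, and find
\begin{align*}
|(\nabla^2\sM)'|&\le c\,\big(|\sM||\nabla^2\sM|+|\nabla\sM|^2+|\nabla^2\sK|\big)\;\;;\\
|(\nabla^2\rho)'|&\le c\,\big(|\sM||\nabla^2\rho|+|\nabla\sM||\nabla\rho|+\rho\,|\nabla^2\sM|\big)\;\;.
\end{align*}
The volume element changes at the rate ${\rm tr}\,\sM$, and $\|\nabla^2\sK\|_2=\|\nabla^2\rho\|_2$.
With the first inequality of (\ref{GN}) we get
\begin{equation}
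\label{energy}
(\mathcal N^2)'\le c\,(\|\sM\|_\infty+r)\,\mathcal N^2\;\;.
\end{equation}
Define the non--decreasing function $L(\tau):=\max_{\tau_0\le s\le\tau}\ln(3+\mathcal N(s))$. Mass
conservation bounds $\|\mu\|_1$, and $\|\mu\|_\infty\le r$. Thus (\ref{energy}) and (\ref{log}) give
\begin{equation}
\label{L}
L(\tau)\le L(\tau_0)+c\int_{\tau_0}^\tau(\|\sM\|_\infty+r)\,ds\;\;;\qquad
\|\sK\|_\infty\le c\,r\,L\;\;.
\end{equation}

\noindent
{\it Step 2: a two--sided bound on $\sS$.} Fix a trajectory and a constant unit vector ${\bf n}$, and
let $y:={\bf n}\cdot\sS{\bf n}$. By (\ref{riccati}),
\[
y'=-|\sS{\bf n}|^2+|\Omega{\bf n}|^2+a\,{\bf n}\cdot\sK{\bf n}\le-y^2+p\;\;;\qquad
p:=\|\Omega\|_\infty^2+a\|\sK\|_\infty\;\;.
\]
We claim that, for $\tau_0\le s<\hat s<\tau_*$,
\begin{equation}
\label{twosided}
-\frac{1}{\hat s-s}-\int_s^{\hat s}p\;\le\;y(s)\;\le\;y(\tau_0)+\int_{\tau_0}^sp\;\;.
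\end{equation}
The upper bound is immediate. For the lower one put $\zeta(\xi):=y(\xi)+\int_\xi^{\hat s}p$ on
$[s,\hat s]$, so that $\zeta'\le-y^2$ and $y\le\zeta$. If $\zeta(s)\ge0$ there is nothing to prove.
Otherwise $\zeta$ stays negative, hence $\zeta'\le-\zeta^2$, i.e., $(1/\zeta)'\ge1$. Then
$0>1/\zeta(\hat s)\ge1/\zeta(s)+\hat s-s$, which gives $\zeta(s)>-1/(\hat s-s)$, as claimed.

Now let $\tau_0\le s\le\tau<\hat\tau<\tau_*$ and take $\hat s=(s+\hat\tau)/2$. The supremum of
(\ref{twosided}) over trajectories and directions gives
\[
\|\sS(s)\|_\infty\le\|\sS(\tau_0)\|_\infty+\frac{2}{\hat\tau-s}
+\int_{\tau_0}^{(s+\hat\tau)/2}p(\xi)\,d\xi\;\;.
\]
We integrate over $s$. A given $\xi$ contributes only for $2\xi-\hat\tau\le s\le\hat\tau$, an
interval of length at most $2(\tau_*-\xi)$. Therefore
\begin{equation}
\label{intS}
\int_{\tau_0}^\tau\|\sS\|_\infty\,ds\le C+2\ln\frac{1}{\hat\tau-\tau}
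+2\int_{\tau_0}^{\hat\tau}(\tau_*-\xi)\,p(\xi)\,d\xi\;\;.
\end{equation}

\noindent
{\it Step 3: absorption.} By (\ref{hyp}), the vorticity contributes at most $\beta^2\ell(\hat\tau)$
to the last integral, and $\int_{\tau_0}^\tau\|\Omega\|_\infty ds\le\beta\,\ell(\hat\tau)$.
Combining (\ref{L}) and (\ref{intS}) we obtain
\[
L(\tau)\le C\Big[\ell(\hat\tau)+\ln\frac{1}{\hat\tau-\tau}\Big]
+c\,L(\hat\tau)\int_{\tau_0}^{\tau_*}(\tau_*-\xi)\,r(\xi)\,d\xi\;\;.
\]
We fix $\tau_0$ so close to $\tau_*$ that the coefficient of $L(\hat\tau)$ is at most $1/2$. Given
$\tau\in[\tau_0,\tau_*)$, let $s_k:=\tau+\frac12(1-2^{-k})(\tau_*-\tau)$ for $k\ge0$. Then
$s_{k+1}-s_k=2^{-k-2}(\tau_*-\tau)$ and $\tau_*-s_k\ge\frac12(\tau_*-\tau)$, so
\[
L(s_k)\le C\,[\,\ell(\tau)+k\,]+\tfrac12L(s_{k+1})\;\;.
\]
All $L(s_k)$ are bounded by the finite number $L((\tau+\tau_*)/2)$. We may thus iterate and let
$k\to\infty$, with the result
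\begin{equation}
\label{Lbound}
L(\tau)\le C\,\ell(\tau)\;\;;\qquad\|\sK(\tau)\|_\infty\le C\,r(\tau)\,\ell(\tau)\;\;.
\end{equation}

\noindent
{\it Step 4: the Jacobian.} From $\sA''=a\sK\sA$ and (\ref{Lbound}),
\[
\|\sA(\tau)\|_\infty\le C+C\int_{\tau_0}^\tau(\tau_*-s)\,\ell(s)\,r(s)\,\|\sA(s)\|_\infty\,ds\;\;.
\]
Since $(\tau_*-s)\ell(s)$ is bounded and $r$ is integrable, Gronwall's inequality bounds $\sA$.
Integrating $\sA''$ once, and using that $\ell$ increases, we get $\|\sA'\|_\infty\le C\ell$, and
hence $\|J'\|_\infty\le C\ell$. So $J$ converges uniformly to a continuous function $J_*\ge0$, with
\[
|J({\bf X},\tau)-J_*({\bf X})|\le C\,(\tau_*-\tau)\,\ell(\tau)\;\;.
\]
If $J_*({\bf X}_0)=0$ at some point, then
$r\ge4\pi G\varrho_i({\bf X}_0)/[C(\tau_*-\tau)\ell(\tau)]$. The integral of this diverges like
$\ln\ell$, contrary to (\ref{hyp}). Thus $J_*>0$ everywhere. In case (I), uniform convergence also
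gives $J_*\to1$ at infinity. In both cases $J$ therefore has a positive lower bound on
$[0,\tau_*)$. It follows that $\|\sM\|_\infty=\|\sA'\sA^{-1}\|_\infty\le C\ell$, which is
integrable. By (\ref{energy}), $\mathcal N$ is bounded.

\medskip\noindent
{\it Step 5: continuation.} The $L^p$ norms in ${\bf q}$ and in ${\bf X}$ are now uniformly
equivalent. We differentiate $\sA'=\sM\sA$ twice in ${\bf X}$ and apply (\ref{GN}):
\begin{align*}
\|\nabla_0^2\sA'\|_2&\le C\big(\|\sM\|_\infty\|\nabla_0^2\sA\|_2+\|\nabla\sM\|_4\|\nabla_0\sA\|_4
+\|\nabla^2\sM\|_2\big)\\
&\le C\big(\|\sM\|_\infty\|\nabla_0^2\sA\|_2+\mathcal N\big)\;\;.
\end{align*}
Gronwall's inequality bounds $\|\nabla_0^3{\bf P}\|_2$. Also
$\|{\bf P}''\|_2\le C\|\mu\|_{6/5}\le C$, which bounds $\|{\bf P}\|_2$. Hence ${\bf P}$ stays in one
set $\mathcal O_B$, and by the Lemma ${\bf P}''$ is bounded in $H^3$. So ${\bf P}$ and ${\bf P}'$ have
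$H^3$ limits at $\tau_*$, and the limit of ${\bf P}$ is regular. The solution extends beyond
$\tau_*$, a contradiction. This proves (\ref{criterion}).

For irrotational data $\bom\equiv{\bf 0}$ by (\ref{classical}), so the first alternative holds. As
$\varrho_i$ is bounded, $J$ cannot stay away from zero.

Finally, suppose that $\limsup\kappa<1$. The eigenvalues $\sigma_k=J/\lambda_k^2$ of $\sigma$ are then
bounded above and below by positive constants. So are the $\lambda_k$, because
$\lambda_1^2=\sigma_2\sigma_3$, and cyclically. By (\ref{classical}), $\varrho$ and $\bom$ are
bounded, which contradicts (\ref{criterion}).$\;\blacksquare$

\subsection*{APPENDIX D: Proof of Proposition 4}

Each ${\bf E}_n$ is continuous on the open set of regular fields. Hence $\widehat{\bf E}_n$ is a
bounded measurable curve in $H^3$, and all iterates are continuous curves. Let $\tau_1$ correspond
to $t_1$, put $d_n(s):=\|{\bf P}^{[n]}(s)-{\bf P}(s)\|_{H^3}$, and choose $\theta_0$ with
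$\max_{[0,\tau_1]}\kappa<\theta_0<\theta$.

The set ${\bf P}([0,\tau_1])$ is compact and $\kappa$ is continuous. So there are
$\eta,\varepsilon,B>0$ such that every field within distance $\eta$ of this set lies in
$\mathcal O_B$ and has $\kappa+\varepsilon\le\theta_0$. By the Lemma, ${\bf E}_n$ is bounded on these
fields uniformly in $n$. The switch is therefore inactive on them for all $n$ from some $n_0$ on.

Let $n\ge n_0$ and $s\le\tau_1$. If $d_n(s)\le\eta$, the Lemma gives
\begin{equation}
\label{near}
\|\widehat{\bf E}_n(s)-{\bf e}[{\bf P}(s)]\|_{H^3}\le C\,d_n(s)+C\,\theta_0^n\;\;.
\end{equation}
If $d_n(s)>\eta$, the left side is at most $n+1+C$, and so at most $C(n+1)\,d_n(s)/\eta$. Subtracting
the integrated form of (\ref{motion}) from (\ref{iteration}), we conclude that
\[
d_{n+1}(\tau)\le C\,(n+1)\int_0^\tau(\tau-s)\,d_n(s)\,ds+C\,\theta_0^{\,n+1}\qquad(n\ge n_0)\;\;.
\]
We enlarge $C$ so that $d_{n_0}\le C\theta_0^{\,n_0}$. The integral operator, applied $k$ times to
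the constant $1$, gives $\tau^{2k}/(2k)!$. Iterating from $n$ down to $n_0$ therefore yields
\[
d_n(\tau)\le C\sum_{k=0}^{n-n_0}\theta_0^{\,n-k}\,\frac{(Cn)^k\,\tau_1^{2k}}{(2k)!}
\le C\,\theta_0^{\,n}\exp\Big(\tau_1\sqrt{Cn/\theta_0}\Big)\;\;.
\]
Since $\theta_0<\theta$, this implies (\ref{convergence}). For large $n$ we then have $d_n\le\eta$
on all of $[0,\tau_1]$, so the switch is inactive. Eq.~(\ref{near}) gives the convergence of the
accelerations, and one integration that of the velocities.$\;\blacksquare$

\end{document}
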